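\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\am}{\mathtt{a}}
\newcommand{\ap}{\mathtt{a}_*}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Half-Space TASEP by Polynomial Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of X.~Zhang's Fredholm Pfaffian formula for
\[
\mathbb{P}(h(t,y_1)\leq s_1,\ldots,h(t,y_m)\leq s_m),
\]
where $h$ is the height function of the half-space TASEP with any injection rate and a general deterministic initial condition. In the Laguerre basis, the operator carrying the initial condition is computed by repeated division of polynomials. It is therefore a projection, and its range has one explicit basis vector for each empty site. The observation points give a second projection. The Fredholm Pfaffian then becomes the Pfaffian of a finite matrix, for which the backward equation and the initial condition follow from linear algebra.
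\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Growth models in the Kardar--Parisi--Zhang (KPZ) class can be placed on a half-line, with one parameter describing the growth at the wall. Their expected common scaling limit is the half-space KPZ fixed point. X.~Zhang \cite{Zha24} obtained its transition probabilities as the $1{:}2{:}3$ limit of an exact formula for the half-space totally asymmetric simple exclusion process (TASEP). They are an input to the construction of the half-space directed landscape \cite{DZ26}.

This paper gives a new proof of the exact formula, which is the main theorem of \cite{Zha24}, with the same kernel and the same hypotheses. The passage from the formula to its scaling limit is a separate asymptotic analysis, and we do not revisit it.

\subsection{The model and earlier results}
A configuration $\eta$ is a finite set of particles in $\mathbb{Z}_{\geq0}$. The empty sites are called \emph{holes}. A hole $x$ is a \emph{peak} if $x=0$ or if $x-1$ is occupied. For a peak $x$, let $\eta^x$ be the configuration obtained by moving a particle into $x$, from $x-1$ if $x\geq1$ and from a reservoir if $x=0$. The half-space TASEP with injection rate $\alpha>0$ has generator
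\[
\cL\Phi(\eta)=\sum_{\text{peaks }x}\gamma_x\bigl(\Phi(\eta^x)-\Phi(\eta)\bigr),
\qquad \gamma_0=\alpha,\quad \gamma_x=1\ \text{ for }x\geq1 .
\]
Let $N_x$ be the number of particles at sites $\geq x$, and let $N=N_0$. The height function is
\begin{equation}\label{eq:height}
h(x)=A-x-2N_x,
\end{equation}
where $A$ is an even integer that does not change in time. The peaks are the local maxima of $h$. The functions \eqref{eq:height} are exactly the paths with steps $\pm1$ that start at an even height, have finitely many local maxima and tend to $-\infty$. This is the class $\mathcal H_{\mathrm{init}}$ of \cite{Zha24}.

On the whole line, TASEP with a general initial condition was solved by Matetski, Quastel and Remenik \cite{MQR21}, starting from Sch\"utz's determinant \cite{Sch97}. Nica, Quastel and Remenik \cite{NQR20} then checked the resulting formula directly against the backward equation. In the half-space, Pfaffian formulas for growth from the empty configuration go back to \cite{BR01,SI04,BBCS18}. De Gier, Mead, Remenik and Wheeler \cite{dGMRW25} found a Sch\"utz-type Pfaffian for a class of initial conditions, and a Fredholm Pfaffian for the law conditioned on the number of particles.

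To state Zhang's theorem, let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\mathcal X=\{1,\ldots,m\}\times[0,\infty)$. For a $2\times2$ matrix kernel $K$ on $\mathcal X$ with $JK$ skew-symmetric, set
\begin{equation}\label{eq:series}
\Pf(J+JK)=1+\sum_{k\geq1}\frac1{k!}\int_{\mathcal X^k}
\pf\bigl[JK(\omega_i,\omega_j)\bigr]_{i,j=1}^k\,d\omega_1\cdots d\omega_k .
\end{equation}

\begin{theorem}[{\cite[Theorems 1.1 and 2.2]{Zha24}}]\label{thm:intro}
Let $\alpha,t>0$ and start the half-space TASEP from $h_0\in\mathcal H_{\mathrm{init}}$. Let $0\leq y_1<\cdots<y_m$ and $s_1,\ldots,s_m$ be integers with $y_j+s_j$ even and $|s_{j+1}-s_j|<y_{j+1}-y_j$. Then
\[
\mathbb{P}(h(t,y_1)\leq s_1,\ldots,h(t,y_m)\leq s_m)=\Pf(J+JK),
\]
where $K=R+\tilde K$ is the kernel \eqref{eq:R}--\eqref{eq:Ktilde}.
\end{theorem}

To our knowledge the proof in \cite{Zha24} is the only earlier one. Chen and Zhang \cite{CZ26} have carried its method over to polynuclear growth.

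\subsection{Method and organization}
As in \cite{NQR20,Zha24}, we identify the formula through the backward equation. In \cite{Zha24} this is done with products of differential operators and cutoffs. Six types of flip are treated separately. The initial condition requires the removal of peaks and troughs, a trace-norm limit as $t\to0$, and an eigenfunction calculation. Uniqueness requires a uniform bound and a stopping argument.

We replace these steps by one observation. Identify the Laguerre functions with the powers of a variable $z$, and put $q=(1+z)/2$. Then each conjugated cutoff in Zhang's operator takes the remainder on division by a polynomial. It follows that the whole operator is the projection $P$ onto
\[
\operatorname{span}\{z^{N_x}q^x:\ x\text{ is a hole}\}
\]
along the polynomials of degree less than $N$. The observation points similarly define a projection $Q$ of finite rank, which reduces the Fredholm Pfaffian to a finite one. This has three consequences.
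\begin{itemize}
\item A jump changes one basis vector of $P$, so all bulk flips are covered by one computation.
\item If the event fails at time $0$, then $P$ and $Q$ share a basis vector and the finite matrix has a zero column. If the event holds, the Pfaffian is a triangular determinant.
\item The finite matrix sees only finitely many holes, so uniqueness is that of a finite linear system of ordinary differential equations.
\end{itemize}

Several ingredients come from earlier work. The kernel is Zhang's. So is the observation that a flip changes it by rank at most two, and our zero column is the counterpart of his eigenfunction. Summing the triangular part of an extended kernel into a product of cutoffs is the mechanism behind the path-integral formulas of \cite{BCR15}. On the whole line, initial data are encoded by linear conditions on explicit rational functions in \cite{Liu22,LT26}, and our description of $P$ is in that spirit. The passage between finite and Fredholm determinants follows \cite{TW98}. The use of the Laguerre basis for convolution operators on a half-line is classical, and it also appears in \cite{Open26}.

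Section~\ref{sec:notation} defines the kernel, and Section~\ref{sec:operators} identifies the two projections. Section~\ref{sec:finite} derives the finite Pfaffian. Sections~\ref{sec:kolm} and~\ref{sec:initial} verify the backward equation and the initial condition. The only results we quote are standard properties of Fredholm determinants and Pfaffians, stated in Appendix~\ref{app}.

\section{Proof of the Pfaffian formula}

\subsection{Notation and statement}\label{sec:notation}
Sites are denoted by $x,y$ and real variables by $\xi,\xi'$. We write $\ip fg=\int fg$, and $*$ denotes the transpose. The operators $1_t$ and $1^t$ restrict to $(t,\infty)$ and $(-\infty,t)$ respectively, and $\overline1^t=I-1_t$. With $D=d/d\xi$, set
\[
\am=1-2D,\qquad \ap=1+2D,\qquad
\am^{-1}(\xi,\xi')=\ap^{-1}(\xi',\xi)=\tfrac12e^{(\xi-\xi')/2}1_{\xi<\xi'} .
\]
Put $\rho=\alpha-\frac12>-\frac12$ and $D^{-1}f(\xi)=-\int_\xi^\infty f$, and define
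\[
H(\xi,\xi')=\tfrac18\sgn(\xi'-\xi)\,e^{-\rho|\xi-\xi'|},\qquad
H^{-1}=4D^{-1}(\rho-D)(\rho+D).
\]
Note that $H^*=-H$.

Let $x_1<\cdots<x_n$ be the peaks of $h_0$, so that $A=x_n+h_0(x_n)$. Let $u_k$ and $d_k$ count the up-steps and down-steps of $h_0$ between $x_k$ and $x_{k+1}$, and let $u=\sum u_k$, $d=\sum d_k$. The initial condition enters through
\[
V=\ap^{-N}\Bigl(I-\am^{u}\,\overline1^t\,\am^{-u_1}\ap^{-d_1}\,\overline1^t\cdots
\am^{-u_{n-1}}\ap^{-d_{n-1}}\,\overline1^t\,\ap^{d}\Bigr)\ap^{N},
\]
where the bracket is $I-\overline1^t$ if $n=1$. The observation points enter through the integers
\[
l_j=\frac{A-s_j+y_j}2,\qquad r_j=\frac{A-s_j-y_j}2 .
\]
They satisfy $l_j-r_j=y_j$ and $r_m<\cdots<r_1\leq l_1<\cdots<l_m$. In \cite{Zha24}, the numbers $N,l_j,r_j$ are called $x_\star,l_j',r_j'$, and $l_j-l_i$, $r_i-r_j$ are called $u'_{ij}$, $d'_{ij}$.

For integers $\mu,\nu$ and $\xi+\xi'\geq0$, let
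\begin{align*}
S^{\mu,\nu}(\xi,\xi')&=\int_{C_{1/2}}\frac{(1+2w)^\nu}{(1-2w)^\mu}\,e^{-(\xi+\xi')w}\,\frac{dw}{2\pi i},\\
S_H^{\mu,\nu}(\xi,\xi')&=\int_{\Gamma_\alpha}\frac{w}{4(w^2-\rho^2)}\,\frac{(1+2w)^\nu}{(1-2w)^\mu}\,e^{-(\xi+\xi')w}\,\frac{dw}{2\pi i},
\end{align*}
and let both kernels vanish for $\xi+\xi'<0$. Here $C_c$ is a small clockwise circle around $c$. The contour is $\Gamma_\alpha=C_{1/2}+C_\rho$, except that $\Gamma_\alpha=C_{1/2}+\frac12C_0$ if $\rho=0$ and $\Gamma_\alpha=C_{1/2}$ if $\rho=\frac12$. Finally, define
\begin{gather}
R_{ij}=\begin{pmatrix}
1_{j<i}\,\am^{r_i-r_j}\ap^{l_j-l_i}&-\am^{r_i-l_j}H\ap^{r_j-l_i}\\
0&1_{i<j}\,\am^{l_i-l_j}\ap^{r_j-r_i}
\end{pmatrix},\qquad
\cS_i=\begin{pmatrix}S_H^{l_i,r_i}\\-S^{r_i,l_i}\end{pmatrix},\label{eq:R}\\
\tilde K_{ij}=\cS_i\bigl(VH^{-1}-(VH^{-1})^*+(VH^{-1})^*HVH^{-1}\bigr)\cS_j^*J.\label{eq:Ktilde}
\end{gather}
Compositions are taken on $\mathbb R$, and the outer variables are then restricted to $[0,\infty)$. The precise form of Theorem~\ref{thm:intro} is the following.

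\begin{theorem}\label{thm:main}
Under the assumptions of Theorem~\ref{thm:intro}, the kernel $K=R+\tilde K$ is well defined, $JK$ is skew-symmetric, the series \eqref{eq:series} converges absolutely, and
\[
\mathbb{P}(h(t,y_j)\leq s_j,\ 1\leq j\leq m)=\Pf(J+JK).
\]
The identity also holds for the regularized Pfaffian used in \cite{Zha24} and recalled in Appendix~\ref{app}.
\end{theorem}

We first explain why \eqref{eq:Ktilde} makes sense. Put
\[
U_x=\am^{N_x}\ap^{-N_x-x}.
\]
Counting particles and holes gives $U_{x_1}=\am^u\ap^{-N}$, $U_{x_k}^{-1}U_{x_{k+1}}=\am^{-u_k}\ap^{-d_k}$ and $U_{x_n}^{-1}=\ap^{d+N}$. Hence
\begin{equation}\label{eq:product}
I-V=(I-U_{x_1}1_tU_{x_1}^{-1})\cdots(I-U_{x_n}1_tU_{x_n}^{-1}).
\end{equation}
On multiplying out, $V$ becomes a signed sum of terms
\[
U_{x}\,1_t\,(U_{x}^{-1}U_{x'})\,1_t\cdots1_t\,U_{x''}^{-1},
\]
indexed by nonempty increasing sequences of peaks. The first factor is convolution with a finite measure on $[0,\infty)$, and the middle factors are integral operators. The last factor, like $H^{-1}$, only differentiates and integrates to the right. So $Vf$ depends only on the restriction of $f$ to $(t,\infty)$, and it vanishes on $(-\infty,t)$.

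Let $E$ be the space of functions $e^{-\xi/2}\times(\text{polynomial in }\xi)$ on $(0,\infty)$, extended by zero. Let $E_k$ be the subspace where the polynomial has degree less than $k$, and let $\hat E=E+\mathbb Re^{-\rho\xi}$. On $\hat E$, the symbol $D$ means the ordinary derivative on $(0,\infty)$, and $e^{tD}f(\xi)=f(\xi+t)$. Since $\rho+D$ kills $e^{-\rho\xi}$, the operator $H^{-1}$ maps $\hat E$ to $E$. We can therefore define a skew form on $\hat E$ by the convergent integrals
\[
M_t(f,g)=\ip f{VH^{-1}g}-\ip{VH^{-1}f}g+\ip{VH^{-1}f}{HVH^{-1}g}.
\]
For $\xi\geq0$, the two components $\cS_i^1(\xi,\cdot)$ and $\cS_i^2(\xi,\cdot)$ restrict to elements of $\hat E$, and \eqref{eq:Ktilde} reads
\begin{equation}\label{eq:meaning}
\tilde K_{ij}(\xi,\xi')=\bigl[M_t\bigl(\cS_i^a(\xi,\cdot),\cS_j^b(\xi',\cdot)\bigr)\bigr]_{a,b=1}^2\,J .
\end{equation}
This is also how the kernel is interpreted in \cite[Section 2.2]{Zha24}.

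From now on $A$ and the points $(y_j,s_j)$ are fixed, and $\eta$ ranges over all finite configurations.

\subsection{The operators on polynomials}\label{sec:operators}
Set
\[
q=\ap^{-1},\qquad z=\am\,\ap^{-1}.
\]
Since $\am+\ap=2$, we have $q=(1+z)/2$ and $z^{-1}=2\am^{-1}-1$. We identify a rational function $f\in\mathbb R[z,z^{-1},q^{-1}]$ with the distribution $f\,\ap^{-1}\delta_0$. Then $\am=z/q$ and $\ap=1/q$ act by multiplication, and
\[
U_x=z^{N_x}q^x .
\]
Write $f_+$ for the polynomial part of $f$, and $f_-$ for its principal part at $z=0$.

\begin{lemma}\label{lem:dictionary}
We have $1_0f=f_+$ and $1^0f=f_-$. The polynomials in $z$ of degree less than $k$ form the space $E_k$, and the orthogonal complement of $E_k$ in $E$ is $z^kE$. The functions in $qE$ vanish at $\xi=0^+$.
\end{lemma}

\begin{proof}
For $k\geq0$ the identification gives
\[
q^k\leftrightarrow\frac{\xi^ke^{-\xi/2}}{2^{k+1}k!}1_{\xi>0},\qquad
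z^{-k-1}\leftrightarrow(2\am^{-1}-1)^k\am^{-1}\delta_0,\qquad
q^{-k-1}\leftrightarrow\ap^k\delta_0 .
\]
The second is a function on $(-\infty,0)$, and the third is supported at $0$. Partial fractions now give every claim except orthogonality. The operator $z$ is unitary on $L^2(\mathbb R)$, because $z^*=z^{-1}$. Hence $\ip{z^j}{z^k}=\ip{z^{j-k}}{z^0}=0$ for $j<k$, since the last two functions have disjoint supports.
\end{proof}

\begin{lemma}\label{lem:H}
\textup{(i)} For $l\geq r$ and $\xi+\xi'>0$,
\[
S^{r,l}(\xi,\xi')=(\am^l\ap^{-r}\delta_0)(\xi+\xi'),\qquad
S_H^{l,r}(\xi,\xi')=(H\am^r\ap^{-l}\delta_0)(\xi+\xi').
\]

\textup{(ii)} For $\phi\in E$, the restriction of $H\phi$ to $(0,\infty)$ lies in $\hat E$, and $H^{-1}H\phi=\phi$ there.

\textup{(iii)} For $f\in\hat E$, we have $H^{-1}f\in E_k$ if and only if $(\rho+D)f\in E_k$.
\end{lemma}

\begin{proof}
(i) We use the transform $f\mapsto\int f(\xi)e^{w\xi}d\xi$. On the strip $|\operatorname{Re}w|<\frac12$ it turns $\am$ and $\ap$ into $1+2w$ and $1-2w$. If $f$ has a rational transform $\hat f$ on some vertical strip, then for $\xi>0$ the value $f(\xi)$ is minus the sum of the residues of $e^{-w\xi}\hat f(w)$ to the right of that strip. This gives the first formula.

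The two halves $\frac18e^{\rho\xi}1_{\xi<0}$ and $-\frac18e^{-\rho\xi}1_{\xi>0}$ of $H\delta_0$ have transforms
\[
\frac1{8(w+\rho)}\quad(\operatorname{Re}w>-\rho),\qquad
\frac1{8(w-\rho)}\quad(\operatorname{Re}w<\rho).
\]
Both half-planes meet $|\operatorname{Re}w|<\frac12$, and the two fractions add up to $w/(4(w^2-\rho^2))$. Inverting each half separately, we count the pole $\frac12$ for both and the pole $\rho$ for the second only. This is the contour $\Gamma_\alpha$ in all three cases.

(ii) The first claim follows from (i) with $r=0$, or by direct integration. Differentiating the kernel of $H$ twice gives $4(\rho^2-D^2)H=D$, which proves the second.

(iii) On $E$, the operator $D+\frac12$ lowers the degree. So $D$ and $\rho-D=\alpha-(D+\frac12)$ are bijections of $E$ that preserve the degree.
\end{proof}

\subsubsection{The initial configuration}
If $x$ is the $k$-th hole from the left, then
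\[
\deg U_x=N_x+x=N+k-1 .
\]
So $1,z,\ldots,z^{N-1}$ and the polynomials $U_x$ attached to the holes form a basis of $E$, with one element in each degree. Let $c_x$ be the coordinate functional of $U_x$ in this basis, and set
\[
P\phi=P_\eta\phi=\sum_{\text{holes }x}c_x(\phi)\,U_x .
\]
This is a projection with kernel $E_N$. For example, if $\eta=\{1,3,4\}$, then $P$ kills $1,z,z^2$ and fixes $z^3,z^2q^2,q^5,q^6,\ldots$

\begin{lemma}\label{lem:P}
For $\phi\in E$ and $\xi>0$, we have $(V\phi)(t+\xi)=(Pe^{tD}\phi)(\xi)$.
\end{lemma}

\begin{proof}
By translation, it suffices to show that the product \eqref{eq:product} with $t=0$ equals $I-P$ on $E$. By Lemma~\ref{lem:dictionary},
\[
(I-U_x1_0U_x^{-1})\phi=\phi-U_x\,(\phi/U_x)_+ ,
\]
which is the remainder of $\phi$ on division by $U_x$. The product therefore takes successive remainders modulo $U_{x_n},\ldots,U_{x_1}$.

These divisors have degree at least $N$, so the product fixes $E_N$. Now let $x$ be a hole, and let $x_k$ be the last peak with $x_k\leq x$. The divisors $U_{x_n},\ldots,U_{x_{k+1}}$ have larger degree than $U_x$ and leave it unchanged. The next remainder is zero, because $U_x=q^{x-x_k}U_{x_k}$.
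\end{proof}

For $f\in\hat E$ write $v_f=PH^{-1}f$, and define
\begin{equation}\label{eq:M}
M^\eta(f,g)=\ip f{v_g}-\ip{v_f}g+\ip{v_f}{Hv_g}.
\end{equation}
Lemma~\ref{lem:P} shows that
\begin{equation}\label{eq:shift}
M_t(f,g)=M^\eta(e^{tD}f,e^{tD}g).
\end{equation}

\subsubsection{The observation points}
Let $X_1>\cdots>X_N$ be the particle positions, and put $X_i=-\infty$ for $i>N$. Let $p=\max(r_1,0)$. For $1\leq i\leq p$ define
\[
j(i)=\max\{j:r_j\geq i\},\qquad \lambda_i=l_{j(i)}-i,\qquad \phi_i=z^{i-1}q^{\lambda_i}.
\]
Then $\lambda_1>\cdots>\lambda_p\geq0$. By \eqref{eq:height}, the inequality $h(y_j)\leq s_j$ means $N_{y_j}\geq r_j$. This in turn means that $X_i\geq l_j-i$ for all $1\leq i\leq r_j$. So the event in the theorem is
\begin{equation}\label{eq:event}
\mathcal E=\{X_i\geq\lambda_i\text{ for }1\leq i\leq p\}.
\end{equation}

The polynomial $\phi_i$ vanishes to order exactly $i-1$ at $z=0$. Hence
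\begin{equation}\label{eq:flag}
z^iE=\operatorname{span}(\phi_{i+1},\ldots,\phi_p)\oplus z^pE,\qquad 0\leq i\leq p .
\end{equation}
By Lemma~\ref{lem:dictionary}, there are unique $\chi_1,\ldots,\chi_p\in E_p$ with $\ip{\chi_k}{\phi_i}=\delta_{ki}$. The operator
\[
Qf=\sum_{i=1}^p\ip{\chi_i}f\,\phi_i
\]
is the projection of $E$ onto the span of the $\phi_i$ along $z^pE$.

To find $Q$ in the kernel, replace $\xi$ by $-\xi$ on each of the $m$ half-lines of $\mathcal X$. This replaces each convolution operator in $R$ by its transpose. Put $T_j=\am^{r_j}\ap^{-l_j}=z^{r_j}q^{y_j}$. For $f\in E$ and functions $g=(g_1,\ldots,g_m)$ on $(-\infty,0)$, let
\[
Tg=\sum_jT_jg_j,\qquad (Lg)_i=\sum_{j>i}1^0T_i^{-1}T_jg_j,\qquad (Zf)_i=1^0T_i^{-1}f .
\]
Write $\cS f=(\cS_if)_{i=1}^m$. In the reflected variables, \eqref{eq:R} and Lemma~\ref{lem:H}(i) give
\begin{equation}\label{eq:blocks}
I+R=\begin{pmatrix}I+L^*&T^*HT\\0&I+L\end{pmatrix},\qquad
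\cS f=-\begin{pmatrix}T^*Hf\\Zf\end{pmatrix}.
\end{equation}
In particular, $R$ is nilpotent and $JR$ is skew-symmetric.

\begin{lemma}\label{lem:Q}
On $E$ we have $T(I+L)^{-1}Z=Q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dictionary}, the triangular system $(I+L)g=Zf$ is solved by
\[
g_j=\Bigl(T_j^{-1}\Bigl(f-\sum_{k>j}T_kg_k\Bigr)\Bigr)_-,\qquad j=m,\ldots,1 .
\]
Therefore
\[
f-Tg=(I-Q_1)\cdots(I-Q_m)f,\qquad\text{where } Q_jf=T_j\,(f/T_j)_- .
\]
The operator $Q_j$ kills every polynomial that vanishes to order at least $r_j$ at $z=0$. If $r_j\geq1$, it fixes $q^{y_j}E_{r_j}$.

It follows that the product fixes $z^pE$. The factors with $j>j(i)$ fix $\phi_i$, since $r_j\leq i-1$ for these $j$. The factor with $j=j(i)$ kills $\phi_i$, since $\phi_i=q^{y_j}\cdot z^{i-1}q^{r_j-i}\in q^{y_j}E_{r_j}$. So the product is $I-Q$.
\end{proof}

\subsection{Reduction to a finite Pfaffian}\label{sec:finite}
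Let $(f_1,\ldots,f_{2p})=(\chi_1,\ldots,\chi_p,H\phi_1,\ldots,H\phi_p)$, regarded as elements of $\hat E$, and let $\Omega_{ki}=\ip{\phi_k}{H\phi_i}$. For $t\geq0$ define the skew-symmetric $2p\times2p$ matrices
\[
G_\infty=\begin{pmatrix}0&-I\\I&\Omega\end{pmatrix},\qquad
G(t,\eta)=G_\infty+\bigl[M^\eta(e^{tD}f_k,e^{tD}f_{k'})\bigr]_{k,k'=1}^{2p}.
\]
Since $\pf G_\infty=\pm1$, we may set
\[
F(t,\eta)=\frac{\pf G(t,\eta)}{\pf G_\infty},
\]
with $F=1$ if $p=0$. This function is smooth in $t$ on $[0,\infty)$.

\begin{proposition}\label{prop:finite}
For $t>0$, the kernel $JK$ is skew-symmetric, its Fredholm Pfaffian is well defined in both senses, and $\Pf(J+JK)=F(t,\eta)$.
\end{proposition}

\begin{proof}
The functions $f_k$ and $\cS_i^a(\xi,\cdot)$ all lie in one finite-dimensional subspace of $\hat E$. Let $(e_a)$ be a basis of it. An element of $\hat E$ orthogonal to $E$ is zero, because its Laplace transform is rational and vanishes to all orders at $\frac12$. So there are $e^a\in E$ with $\ip{e^a}{e_b}=\delta_{ab}$. Then $\cS_i(\xi,\cdot)=\sum_a(\cS_ie^a)(\xi)\,e_a$, and \eqref{eq:meaning} becomes
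\[
\tilde K=\sum_{a,b}\mathsf M_{ab}\,(\cS e^a)(\cS e^b)^*J,\qquad \mathsf M_{ab}=M_t(e_a,e_b).
\]
Thus $J\tilde K$ is skew-symmetric and has finite rank. By Lemma~\ref{lem:fredholm}, the function $\Psi(s)=\Pf(J+J(R+s\tilde K))$ is well defined and entire, $\Psi(0)=1$, and
\[
\Psi(s)^2=\det(I+s\mathsf N\mathsf M),\qquad \mathsf N_{ab}=\ip{\cS e^a}{J(I+R)^{-1}\cS e^b}.
\]

It remains to compute $\mathsf N$. For $f,g\in E$, \eqref{eq:blocks} and Lemma~\ref{lem:Q} give
\[
(I+R)^{-1}\cS g=-\begin{pmatrix}(I+L^*)^{-1}T^*H(g-Qg)\\(I+L)^{-1}Zg\end{pmatrix}.
\]
Using Lemma~\ref{lem:Q} again,
\[
\ip{\cS f}{J(I+R)^{-1}\cS g}=\ip{Hf}{Qg}-\ip{Qf}{Hg}+\ip{Qf}{HQg}.
\]
All integrals here converge absolutely: $H$ grows at an exponential rate smaller than $\frac12$, and the other factors decay at every such rate. By the definition of $Q$ and $H^*=-H$, the right side equals
\[
\sum_{k,k'=1}^{2p}\ip f{f_k}\,\mathsf C_{kk'}\,\ip{f_{k'}}g,\qquad
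\mathsf C=\begin{pmatrix}\Omega&I\\-I&0\end{pmatrix}=G_\infty^{-1}.
\]
So $\mathsf N=\mathsf BG_\infty^{-1}\mathsf B^*$, where $\mathsf B_{ak}=\ip{e^a}{f_k}$. Since $f_k=\sum_a\mathsf B_{ak}e_a$, \eqref{eq:shift} gives $\mathsf B^*\mathsf M\mathsf B=G-G_\infty$. Hence
\[
\Psi(s)^2=\det\bigl(I+sG_\infty^{-1}(G-G_\infty)\bigr)
=\left(\frac{\pf\bigl(G_\infty+s(G-G_\infty)\bigr)}{\pf G_\infty}\right)^2 .
\]
Two entire functions that have the same square and equal $1$ at $s=0$ coincide. Take $s=1$.
\end{proof}

\subsection{The backward equation}\label{sec:kolm}

\begin{proposition}\label{prop:kolm}
We have $\partial_tF=\cL F$ for all $t\geq0$.
\end{proposition}

For a peak $x$ put $\Delta_x=P_{\eta^x}-P_\eta$. We first state the lemma that describes these increments, then deduce the proposition, and then prove the lemma. If site $0$ is occupied, we set $c_0=0$.

\begin{lemma}\label{lem:commutator}
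Each $\Delta_x$ has rank at most one, and for $\phi\in E$,
\[
(PD-DP)\phi=\sum_{\text{\rm peaks }x}\gamma_x\Delta_x\phi+c_0(\phi)\,(\rho-D)U_0 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:kolm}]
Let $f,g\in\hat E$ and put $\tilde f=f-Hv_f\in\hat E$. Below, $(f\leftrightarrow g)$ stands for all the preceding terms on the same side with $f$ and $g$ exchanged.

Replace $P$ by $P+\Delta_x$ in \eqref{eq:M}. The term quadratic in $\Delta_x$ vanishes, because $\Delta_x$ has rank at most one and $H$ is skew. This leaves
\begin{equation}\label{eq:jump}
(M^{\eta^x}-M^\eta)(f,g)=\ip{\tilde f}{\Delta_xH^{-1}g}-(f\leftrightarrow g).
\end{equation}

Next, $v_{Df}=Dv_f+(PD-DP)H^{-1}f$. Substituting this in \eqref{eq:M}, we get
\begin{multline}\label{eq:derivative}
M^\eta(Df,g)+M^\eta(f,Dg)\\
=\ip{\tilde f}{(PD-DP)H^{-1}g}-\tilde f(0^+)\,v_g(0^+)-(f\leftrightarrow g).
\end{multline}
Indeed, the terms without the commutator are the derivative of \eqref{eq:M} under a common translation of $f,g,v_f,v_g$. Such a translation only moves the lower limits of integration, and this produces the boundary terms.

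By Lemma~\ref{lem:dictionary}, $U_x$ vanishes at $\xi=0^+$ for $x\geq1$. Hence $v_g(0^+)=c_0(H^{-1}g)\,U_0(0^+)$. Combining \eqref{eq:jump}, \eqref{eq:derivative} and Lemma~\ref{lem:commutator}, and integrating by parts, we obtain
\begin{align*}
&M^\eta(Df,g)+M^\eta(f,Dg)-\cL M^\eta(f,g)\\
&\qquad=c_0(H^{-1}g)\bigl(\ip{\tilde f}{(\rho-D)U_0}-\tilde f(0^+)U_0(0^+)\bigr)-(f\leftrightarrow g)\\
&\qquad=c_0(H^{-1}g)\,\ip{(\rho+D)\tilde f}{U_0}-(f\leftrightarrow g).
\end{align*}
By Lemma~\ref{lem:H}(ii), $H^{-1}\tilde f=(I-P)H^{-1}f\in E_N$. By Lemma~\ref{lem:H}(iii), $(\rho+D)\tilde f\in E_N$ as well. This space is orthogonal to $U_0=z^N$, so the last line is zero. Taking $f=e^{tD}f_k$ and $g=e^{tD}f_{k'}$ gives
\[
\partial_tG=\cL G .
\]

Finally, by \eqref{eq:jump}, each increment $G(t,\eta^x)-G(t,\eta)$ has the form $\beta\wedge\beta'$ for two vectors $\beta,\beta'$. The Pfaffian of a $2$-form on $\mathbb R^{2p}$ is the coefficient of its $p$-th exterior power divided by $p!$. Since $(\beta\wedge\beta')^{\wedge2}=0$, it is affine in the direction $\beta\wedge\beta'$. Writing $d\pf_G$ for its differential at $G$, we conclude that
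\[
\cL\pf G=d\pf_G(\cL G)=d\pf_G(\partial_tG)=\partial_t\pf G.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:commutator}]
Since $D$ preserves $\ker P=E_N$, we have $PD=PDP$. Therefore
\[
(PD-DP)\phi=\sum_{\text{holes }x}c_x(\phi)\,b_x,\qquad b_x=-(I-P)DU_x .
\]
If the hole $x$ is not a peak, then $(1+2D)U_x=U_x/q=U_{x-1}$. So $DU_x$ lies in the range of $P$, and $b_x=0$.

If $x\geq1$ is a peak, the jump replaces the basis vector $U_x$ by $z^{N_x+1}q^{x-1}=(1-2D)U_x$ and keeps all the others. So $\Delta_x$ vanishes on the others, and
\[
\Delta_x(1-2D)U_x=(I-P)(1-2D)U_x=2b_x .
\]
Moreover $c_x((1-2D)U_x)=2$, because $(1-2D)U_x=2U_x-U_x/q$ and $U_x/q$ has lower degree than $U_x$. Hence $\Delta_x\phi=c_x(\phi)b_x$.

If $0$ is a hole, the injection moves $U_0=z^N$ from the range of $P$ to its kernel and changes nothing else. So $\Delta_0\phi=-c_0(\phi)U_0$. Since $(D+\frac12)U_0\in E_N$, we have
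\[
b_0=-(D+\tfrac12)U_0=-\alpha U_0+(\rho-D)U_0 .
\]
Summing over the holes proves the lemma.
\end{proof}

\subsection{The initial condition}\label{sec:initial}
Recall the event $\mathcal E$ from \eqref{eq:event}.

\begin{proposition}\label{prop:initial}
We have $F(0,\eta)=1_{\eta\in\mathcal E}$.
\end{proposition}

\begin{proof}
Suppose that $\eta\notin\mathcal E$, and let $i$ be the first index with $X_i<\lambda_i$. For $k<i$ we have $X_k\geq\lambda_k>\lambda_i$. So $x=\lambda_i$ is a hole with $N_x=i-1$, that is, $\phi_i=U_x$. Hence $v_{H\phi_i}=P\phi_i=\phi_i$, and \eqref{eq:M} gives $M^\eta(f,H\phi_i)=\ip f{\phi_i}$ for every $f$. The entries in column $p+i$ of $G(0,\eta)$ are therefore
\[
-\delta_{ki}+\ip{\chi_k}{\phi_i}=0
\qquad\text{and}\qquad
\ip{\phi_k}{H\phi_i}+\ip{H\phi_k}{\phi_i}=0 .
\]
So $F(0,\eta)=0$.

Now suppose that $\eta\in\mathcal E$. Then $N\geq p$. By Lemma~\ref{lem:H}(iii), $H^{-1}\chi_k\in E_p\subset E_N$, so $v_{\chi_k}=0$. The upper left block of $G(0,\eta)$ thus vanishes, and the upper right block has entries $-\delta_{ki}+\ip{\chi_k}{P\phi_i}$. Consequently
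\[
F(0,\eta)=\det\bigl[\delta_{ki}-\ip{\chi_k}{P\phi_i}\bigr]_{k,i=1}^p .
\]
The function $x\mapsto N_x+x$ is nondecreasing. So a hole $x>X_i$ satisfies
\[
\deg U_x\geq i+X_i>i-1+\lambda_i=\deg\phi_i ,
\]
and $c_x(\phi_i)=0$. A hole $x<X_i$ has $N_x\geq i$. Hence $P\phi_i\in z^iE$. By \eqref{eq:flag}, $\ip{\chi_k}{P\phi_i}=0$ for $k\leq i$, and the determinant is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\ell$ such that $E_\ell$ contains $H^{-1}f_1,\ldots,H^{-1}f_{2p}$. This space is invariant under $e^{tD}$, so $F(t,\eta)$ depends on $\eta$ only through the restriction of $P_\eta$ to $E_\ell$. That restriction is determined by the set $\pi(\eta)$ of the $\max(\ell-N,0)$ leftmost holes.

Let $\eta_t$ be the TASEP started from $\eta$. The holes in $\pi(\eta_t)$ jump left at rate $1$ subject to exclusion, and they leave from site $0$ at rate $\alpha$. No hole joins them. So $\pi(\eta_t)$ is a Markov chain with finitely many reachable states. By Proposition~\ref{prop:kolm}, $F$ solves its backward equation, which is a finite linear system of ordinary differential equations. With Proposition~\ref{prop:initial}, this gives
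\[
F(t,\eta)=\mathbb E\,F(0,\eta_t)=\mathbb P(\eta_t\in\mathcal E).
\]
Proposition~\ref{prop:finite} completes the proof.
\end{proof}

\appendix
\section{Fredholm determinants and Pfaffians}\label{app}

We use the following standard facts. See \cite[Chapter 9]{Sim05} for the determinants, and \cite[Section 8]{Rai00} and \cite[Appendix B]{OQR17} for the Pfaffians.
\begin{enumerate}
\item[(a)] For a Hilbert--Schmidt operator $B$ with eigenvalues $\mu_k$, the regularized determinant is $\det_2(I+B)=\prod_k(1+\mu_k)e^{-\mu_k}$. For two such operators,
\[
\det\nolimits_2\bigl((I+B)(I+B')\bigr)=\det\nolimits_2(I+B)\,\det\nolimits_2(I+B')\,e^{-\tr BB'} .
\]
\item[(b)] Suppose that $JK$ is skew-symmetric and that the entries of $K$ are $O(e^{-\varepsilon(\xi+\xi')})$ for some $\varepsilon>0$. By Hadamard's inequality, the series \eqref{eq:series} converges absolutely and is entire in any parameters that enter $K$ linearly. Its square is the Fredholm series of $K$, which equals $\exp\bigl(\int_{\mathcal X}\tr K(\omega,\omega)\,d\omega\bigr)\det_2(I+K)$.
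\end{enumerate}

The regularized Pfaffian of \cite[Appendix A]{Zha24} is defined when, after conjugation by exponential weights, $K$ is Hilbert--Schmidt and its two diagonal blocks are trace class. It is the analytic square root, equal to $1$ at $K=0$, of $e^{\tau}\det_2(I+K)$, where $\tau$ is the sum of the traces of those blocks. The next lemma holds for both definitions.

\begin{lemma}\label{lem:fredholm}
Let $\sigma_a:\mathcal X\to\mathbb R^2$ be finitely many functions that have, on each half-line, first component in $\hat E$ and second component in $E$. Let $\mathsf M$ be a skew-symmetric matrix and let $\tilde K=\sum_{a,b}\mathsf M_{ab}\,\sigma_a\sigma_b^*J$. Then $\Psi(s)=\Pf(J+J(R+s\tilde K))$ is well defined and entire, $\Psi(0)=1$, and
\[
\Psi(s)^2=\det(I+s\mathsf N\mathsf M),\qquad \mathsf N_{ab}=\ip{\sigma_a}{J(I+R)^{-1}\sigma_b}.
\]
\end{lemma}

\begin{proof}
We use the same weights as \cite{Zha24}. Let $\kappa=\max(0,-\rho)$ and choose $\kappa<\theta_1<\cdots<\theta_m<\frac12$. Conjugate by $\operatorname{diag}(e^{-\theta_i\xi},e^{\theta_i\xi})$ on the $i$-th half-line. This matrix has determinant $1$, so neither the terms of \eqref{eq:series} nor $\mathsf N$ change.

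We check the bound in (b). It holds for $\tilde K$, because the weighted functions $\sigma_a$ decay exponentially. The upper right entry of $R_{ij}$ is $O(e^{\kappa|\xi-\xi'|})$, and it receives the weight $e^{-\theta_i\xi-\theta_j\xi'}$. For $j<i$ and $\theta_j<\theta<\theta_i$, the upper left entry is $O(e^{\theta(\xi-\xi')})$, and it receives the weight $e^{-\theta_i\xi+\theta_j\xi'}$. The lower right block of $R$ is the transpose of the upper left one. So the bound holds for every entry.

The weighted upper left entry also factors on $L^2(0,\infty)$ as
\[
\bigl(e^{-\theta_i\xi}\,\am^{r_i-r_j}\,e^{\theta\xi}\bigr)\bigl(e^{-\theta\xi}\,\ap^{l_j-l_i}\,e^{\theta_j\xi}\bigr).
\]
Both factors are Hilbert--Schmidt by the same estimate. So the diagonal blocks of $R$ are trace class, and both Pfaffians are defined.

The diagonal blocks of $R$ are strictly triangular in $i,j$, so they contribute to neither trace. With either definition, therefore,
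\[
\Pf\bigl(J+J(s'R+s\tilde K)\bigr)^2=e^{s\tr\tilde K}\det\nolimits_2(I+s'R+s\tilde K).
\]
Since $R$ is nilpotent, the right side is $1$ when $s=0$. Continuity in $s'\in[0,1]$ gives $\Psi(0)=1$. Now take $s'=1$ and apply (a) with $B=R$ and $B'=s(I+R)^{-1}\tilde K$. The exponential factors cancel, and
\[
\Psi(s)^2=\det\bigl(I+s(I+R)^{-1}\tilde K\bigr)=\det(I+s\mathsf N\mathsf M),
\]
where the last step is cyclicity of the determinant for operators of finite rank.
\end{proof}

\end{document}
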